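# A short proof of exact recovery for heteroskedastic tensor clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Chen proved that their algorithm High-order HeteroClustering (HHC) exactly recovers the clusters of a tensor block model with heteroskedastic noise. The signal-to-noise ratio needs only to be of order $(n_1n_2n_3)^{-1/4}\log n$, and the core tensor may be arbitrarily ill-conditioned. We give a short proof for the same algorithm, including the general version with many unbalanced clusters, under weaker hypotheses. The proof rests on a row norm adapted to the noise and on one count of walks. It uses no eigengap, perturbation expansion or leave-one-out argument. The only results quoted are Weyl's inequality and the matrix Bernstein inequality.

## 1. The theorem

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row. The $l$-th largest singular value is $\sigma_l(\cdot)$, taken to be zero beyond the rank. The diagonal and off-diagonal parts of a matrix are $\operatorname{diag}(\cdot)$ and $\operatorname{off}(\cdot)$.

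### 1.1 Model and algorithm

We observe $\mathcal Y=\mathcal X+\mathcal E\in\mathbb R^{n_1\times n_2\times n_3}$, where
$$\mathcal X_{j_1j_2j_3}=\mathcal S_{z_1(j_1)\,z_2(j_2)\,z_3(j_3)}$$
for an unknown core $\mathcal S\in\mathbb R^{k_1\times k_2\times k_3}$ and unknown labels $z_i:[n_i]\to[k_i]$. Put $N=n_1n_2n_3$, $n=\max n_i$ and $k=\max k_i$. Each cluster in mode $i$ has at least $\beta n_i/k_i$ members, where $0<\beta\le1$.

The mode-$i$ unfoldings are $Y_i,X_i,E_i,S_i$. Let $\Delta$ be the smallest distance between two rows of $S_i$, minimized over $i$. The entries of $\mathcal E$ are independent and centered, with variances at most $\omega^2$, where $\omega>0$. Each entry exceeds $B$ in absolute value with probability at most $n^{-24}$.

The algorithm HHC of [1] has two stages.

**Stage 1, for each mode $i$.** If $k_i=1$, set $U_i=\mathbf 1/\sqrt{n_i}$. Otherwise set $r=k_i$, $s'=0$ and $G=\operatorname{off}(Y_iY_i^\top)$. While $s'<r$ and $\sigma_{s'+1}(G)>\tau_i$, perform the following *round*.

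1. Let $s$ be the largest integer in $(s',r]$ with $\sigma_s(G)\ge\sigma_{s'+1}(G)/4$ and $\sigma_{s+1}(G)\le(1-1/r)\sigma_s(G)$. If there is none, let $s=r$.
2. Repeat the update $G\leftarrow\operatorname{off}(G)+\operatorname{diag}(U\Lambda U^\top)$, where $U\Lambda U^\top$ is the leading rank-$s$ eigendecomposition of the current $G$.
3. Let $U_i$ consist of the leading $s$ eigenvectors of the resulting $G$, and set $s'\leftarrow s$.

Write $r_{i,j}$ for the rank and $t_{i,j}$ for the number of updates in round $j$, with $r_{i,0}=0$.

**Stage 2.** Cluster the rows of $U_iU_i^\top Y_i(U_{i+2}\otimes U_{i+1})$, with indices modulo 3, by *$M$-approximate $k_i$-means*. This means that the $k$-means cost is at most $M\ge1$ times the optimum, and that each point is assigned to a nearest center.

### 1.2 Previous results

Han, Luo, Wang and Zhang [3] proved exact recovery for sub-Gaussian noise with equal variances, using a spectral method followed by Lloyd iterations. They also gave a conditional computational lower bound at $\Delta/\omega\approx n^{-3/4}$ for cubic tensors. Agterberg and Zhang [4] treat mixed memberships under a bound on the condition number. Välimaa and Leskelä [5] prove weak consistency for sparse integer-valued data.

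For the model above, the best result we know is the following. We know of no proof other than the original one.

**Theorem (Zhou and Chen [1, Theorems 1 and 4]).** *Assume $B=O(\omega N^{1/4}/\log n)$. Let $c_1,c_\tau,C_\tau,C_2$, and then $C_1$, be sufficiently large constants. Suppose that one of the following holds.*

*(I) $k=O(1)$, $\beta\asymp1$, $N\ge c_1n^2$, and*
$$c_\tau\le\frac{\tau_i}{\omega^2\sqrt N\log^2n}\le C_\tau,\qquad \frac\Delta\omega\ge C_1\sqrt M\,\frac{\log n}{N^{1/4}}.$$

*(II) $N\gtrsim k^4n^2$, $n_i\ge c_1k^4/\beta^2$, $k_i\gtrsim k_1k_2k_3/k_i$, and*
$$c_\tau\le\frac{\tau_i}{k_i^2\omega^2\sqrt N\log^2n}\le C_\tau,\qquad \frac\Delta\omega\ge C_1\sqrt M\left(\frac{k^{9/2}}{\beta^{5/2}}\frac{\log n}{N^{1/4}}+\frac{k^9}{\beta^5}\sqrt{\frac{n\log n}N}\right).$$

*Suppose also that, in each mode,*
$$e^{t_{i,j}}\,\sigma^2_{r_{i,j}+1}(S_i)\ge C_2(k/\beta)^3\,\sigma^2_{r_{i,j-1}+1}(S_i)$$
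*in every round but the last, and that $e^{t_{i,j}}\omega^2\ge n^3\sigma^2_{r_{i,j-1}+1}(S_i)$ in the last round. Then, with probability $1-O(n^{-10})$, HHC recovers each $z_i$ up to a permutation of the labels.*

### 1.3 What is new

Our contribution is a simpler proof. It gives the following slightly stronger statement.

**Theorem A.** *For every $K\ge1$ there is a constant $C=C(K)$ with the following property. Suppose that*
$$n\le K\sqrt N,\qquad B\le K\omega N^{1/4},\qquad \min_i n_i\ge Ck^3/\beta^2. \tag{1}$$
*Then, on an event of probability $1-O(n^{-10})$, every run of HHC that satisfies the next three conditions recovers each $z_i$ up to a permutation of the labels. Here $\bar\tau=\max_i\tau_i$.*
$$\min_i\tau_i\ge C\omega^2\sqrt N\log^2n, \tag{2}$$
$$\Delta\sqrt N\ge C\sqrt M\left(k^3\beta^{-2}\sqrt{\bar\tau}+k^{17/2}\beta^{-5}\omega\sqrt n\right), \tag{3}$$
$$e^{t_{i,j}}\ge\frac{80\,\sigma^2_{r_{i,j-1}+1}(X_i)}{\sigma^2_{r_{i,j}+1}(X_i)+\tau_i}\quad\text{in every round.} \tag{4}$$

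The event does not depend on the thresholds or iteration counts, so these may be chosen from the data.

**Theorem A implies both cases of the Zhou–Chen theorem.** In case (I), $n_i\ge N/n^2\ge c_1$ and $\sqrt n\le N^{1/4}$, which give (1)–(3). In case (II), (1) and (2) are immediate. Condition (3) then requires $\Delta/\omega$ to exceed at most a constant times
$$\sqrt M\left(k^4\beta^{-2}N^{-1/4}\log n+k^{17/2}\beta^{-5}\sqrt{n/N}\right),$$
which (II) guarantees.

The membership matrix of mode $i$ has singular values in $[\sqrt{\beta n_i/k},\sqrt{n_i}]$. Hence
$$(\beta/k)^3N\sigma_l^2(S_i)\le\sigma_l^2(X_i)\le N\sigma_l^2(S_i).$$
This gives (4) in both cases. For the last round, use also $N\le n^3$ and $\tau_i\ge80\omega^2$.

**What is simpler.** The original proof occupies Appendices B–D and F of [1] and imports several lemmas from [2]. Its steps are replaced as follows.

| Proof in [1] | Proof here |
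|---|---|
| An oracle eigenspace, contour integrals and an infinite expansion of spectral projectors | The eigenvector equation, read in an adapted norm (Lemma 1) |
| A joint induction on eigengaps, subspace distances, incoherence and diagonal errors | A recursion for one number (Proposition 2) |
| Bounds on powers of the noise, imported from [2] | One walk count, proved in full (Lemma 3) |
| Nets of incoherent matrices | A union bound over sign vectors (Proposition 4) |

**Credit.** Comparing the iterates with $(YV)(YV)^\top$, and controlling powers of $\operatorname{off}(EE^\top)$, are ideas of Zhou and Chen [1, 2]. Contraction of the diagonal error goes back to Zhang, Cai and Wu [6]. Entrywise eigenvector bounds through Neumann series and walk counts appear in [7, 8]. Our norm packages such a series by the classical renorming device of Rota and Strang [9]. The sign-vector bound and the $k$-means lemma are standard arguments.

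We use the following two results.

- **Weyl's inequality.** Adding a matrix $R$ moves each singular value by at most $\|R\|$. For symmetric matrices, the same holds for the ordered eigenvalues.
- **Matrix Bernstein** [10, Theorem 1.6]. Let $Z_l$ be independent centered $d_1\times d_2$ random matrices with $\|Z_l\|\le L$. Suppose that $\sum\mathbb EZ_lZ_l^\top$ and $\sum\mathbb EZ_l^\top Z_l$ have norm at most $v$. Then
$$\mathbb P\Big(\big\|\textstyle\sum Z_l\big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\dfrac{t^2}{2v+2Lt/3}\Big).$$

## 2. Deterministic analysis of Stage 1

Fix a mode and drop its index. Thus $Y=X+E$ is an $m\times p$ matrix with $\operatorname{rank}X\le r<m$. Let $X=U_*\Sigma V^\top$ be a compact singular value decomposition, and put
$$W=\operatorname{off}(EE^\top),\qquad F=EV,\qquad A=YV=XV+F.$$
For a matrix $Z$ with $m$ rows, define
$$\|Z\|_W=\sup_{\ell\ge0}\|W^\ell Z\|_{2,\infty}.$$
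Throughout this section we assume that $\varepsilon\le10^{-4}$ and
$$\|W\|\le\tfrac12,\qquad\|F\|\le\tfrac12,\qquad\|U_*\|_W\le\varepsilon,\qquad\|F\|_W\le\varepsilon. \tag{5}$$
Section 3 verifies (5) after a change of units. Directly from the definition, $\|\cdot\|_W$ is a norm that satisfies
$$\|Z\|_{2,\infty}\le\|Z\|_W\le\|Z\|,\qquad\|ZJ\|_W\le\|Z\|_W\|J\|,\qquad\|WZ\|_W\le\|Z\|_W.$$
The last property is the reason for using this norm. For any matrix $J$ we have $AJ=U_*U_*^\top(AJ-FJ)+FJ$, and so
$$\|AJ\|_W\le\varepsilon\big(\|AJ\|+2\|J\|\big). \tag{6}$$

Every iterate $G$ agrees with $YY^\top=AA^\top-FF^\top+EE^\top$ off the diagonal. Therefore
$$G=AA^\top+R,\qquad R=W-FF^\top+D,\qquad D\text{ diagonal}.$$
We track only the number $d=\|D\|$. Note that $\|R\|\le1+d$. Let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $AA^\top$, so that $a_{r+1}=0$. By Weyl's inequality,
$$|\sigma_l(G)-a_l|\le1+d,\qquad|\sqrt{a_l}-\sigma_l(X)|\le\tfrac12. \tag{7}$$

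**Lemma 1 (one update).** *Suppose that $a_s\ge20(1+d)$. Let $U\Lambda U^\top$ be a leading rank-$s$ eigendecomposition of $G$, and put $P=UU^\top$ and $Q=I-P$. Then:*

- *(a) $\|U\|_W\le2(\varepsilon+d/a_s)$.*
- *(b) $\|QX\|\le\sqrt{a_{s+1}+2(1+d)}+\frac12$.*
- *(c) If two rows of $X$ are equal, the corresponding rows of $PX$ are within distance $6(\varepsilon+d/\sqrt{a_s})$.*
- *(d) The value of $d$ after the update is $d^+\le d/3+2\varepsilon(a_{s+1}+4)$.*

*Proof.* Put $\rho=1+d$. The $s$ largest eigenvalues of $G$ are at least $a_s-\rho\ge19\rho$, and the others lie in $[-\rho,a_{s+1}+\rho]$. In particular, it does not matter whether "leading" refers to value or to modulus. We have $\|\Lambda^{-1}\|\le1.1/a_s$ and $\|R\|\|\Lambda^{-1}\|\le0.1$.

Set $J=A^\top U\Lambda^{-1}$ and $T=J\Lambda^{1/2}$. The equation $GU=U\Lambda$ gives
$$U=AJ+RU\Lambda^{-1},\qquad T^\top T=I-\Lambda^{-1/2}U^\top RU\Lambda^{-1/2}. \tag{8}$$
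Hence $\|AJ\|\le1.1$, $\|T\|^2\le1.1$ and $\|J\|\le1.1/\sqrt{a_s}\le\frac14$.

(a) Let $u=\|U\|_W$. Bounding the three terms of $R$ separately gives $\|RU\|_W\le u+\varepsilon+d$. By (6) and (8),
$$u\le1.6\,\varepsilon+1.1(u+\varepsilon+d)/a_s.$$
Since $a_s\ge20$, solving for $u$ gives (a).

(b) Put $g=a_{s+1}+2\rho$. Then
$$\|A^\top Q\|^2\le\|AA^\top Q\|\le\|GQ\|+\|R\|\le g. \tag{9}$$
Thus $\|QX\|=\|Q(A-F)\|\le\sqrt g+\frac12$.

(c) By (8), $PA=U\Lambda J^\top=ATT^\top+RUJ^\top$. Substituting $A=XV+F$ gives
$$PXV-XVTT^\top=FTT^\top+RUJ^\top-PF.$$
By (a), each row of the right side has norm at most
$$1.1\varepsilon+\frac{u+\varepsilon}4+\frac{1.1\,d}{\sqrt{a_s}}+\frac u2\le3\Big(\varepsilon+\frac d{\sqrt{a_s}}\Big).$$
Equal rows of $X$ give equal rows of $XVTT^\top$. Since $PX=(PXV)V^\top$, (c) follows.

(d) The updated matrix has the same diagonal as $PG$, and $W$ has zero diagonal. So
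$$D^+=\operatorname{diag}(PG-AA^\top+FF^\top)=\operatorname{diag}(PR-QAA^\top+FF^\top).$$
A diagonal entry is bounded by the norm of its row. The matrix $QAA^\top$ has the same diagonal as $A(A^\top Q)$, to which (6) and (9) apply. Therefore
$$d^+\le u\rho+\varepsilon(g+2\sqrt g)+\varepsilon^2.$$
Now $u\rho\le2\varepsilon\rho+d/10$ by (a), and $2\sqrt g\le g+1$. This gives $d^+\le(\frac1{10}+6\varepsilon)d+2\varepsilon a_{s+1}+8\varepsilon$. ∎

**Proposition 2 (all rounds).** *Suppose that $\tau\ge10^4$, that $\|X\|>2\sqrt\tau$, and that (4) holds. Then Stage 1 performs at least one round. Its output $U$, with $P=UU^\top$, satisfies*
$$\|U\|_{2,\infty}\le400\varepsilon,\qquad\|X-PX\|\le2\sqrt\tau,\qquad\|(e_j-e_{j'})^\top PX\|\le400\varepsilon\sqrt\tau, \tag{10}$$
*where the last bound holds whenever rows $j$ and $j'$ of $X$ are equal.*

*Proof.* Put $b_l=a_l+\tau$. We claim that initially, with $s=0$, and at the end of each round of rank $s$,
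$$d\le6\varepsilon b_{s+1}. \tag{11}$$
Note that (11) implies $1+d\le b_{s+1}/1000$.

Initially $D=\operatorname{diag}(FF^\top-AA^\top)$. By (5) and (6), $d\le\varepsilon^2(\sqrt{a_1}+2)^2\le6\varepsilon b_1$. Now suppose that (11) holds for $s'$, and that a new round begins and selects rank $s$. Write $b=b_{s'+1}$ and $\sigma=\sigma_{s'+1}(G)>\tau$.

*The selected eigenvalues are large.* We first check that $\sigma_s(G)\ge\sigma/4$. This is part of the selection rule, unless no index qualifies and $s=r$. In that case, each $l\in(s',r]$ with $\sigma_l(G)\ge\sigma/4$ has $\sigma_{l+1}(G)>(1-1/r)\sigma_l(G)$. Since $(1-1/r)^{r-1}>1/4$, induction on $l$ gives
$$\sigma_l(G)\ge(1-1/r)^{l-s'-1}\sigma\ge\sigma/4\qquad\text{for all }l\in(s',r].$$
By (7), $b\le2\sigma+b/1000$. Applying (7) again,
$$a_s\ge\sigma/4-b/1000\ge b/10\ge\tau/10. \tag{12}$$

*The diagonal error contracts.* By (12), Lemma 1 applies whenever $d\le6\varepsilon b$. It then gives
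$$d^+\le d/3+2\varepsilon b_{s+1}\le6\varepsilon b.$$
So it applies to every iterate of the round, including the last. After $t$ updates,
$$d\le3^{-t}\cdot6\varepsilon b+3\varepsilon b_{s+1}.$$
By (7) and (12), $b\le10a_{s'+1}\le20\sigma_{s'+1}^2(X)$ and $\sigma_{s+1}^2(X)+\tau\le2b_{s+1}$. Hence (4) gives $3^t\ge2b/b_{s+1}$, which proves (11).

*Termination.* When the loop stops, either $s=r$ or $\sigma_{s+1}(G)\le\tau$. In both cases $a_{s+1}\le\tau+b_{s+1}/1000$. Therefore $b_{s+1}\le3\tau$, $a_{s+1}\le2\tau$ and $d\le18\varepsilon\tau$.

If $s=0$, then (7) gives $\|X\|\le2\sqrt\tau$, which is excluded. So a round was performed, and $a_s\ge\tau/10$ by (12). Substituting these bounds into Lemma 1(a)–(c) gives (10). ∎

## 3. The noise

**Lemma 3 (walk count).** *Let $E$ be an $m\times p$ matrix with independent centered entries of variance at most $1$ and absolute value at most $\nu$. Assume that $m\le\nu^2$ and $mp\le\nu^4$, and put $W=\operatorname{off}(EE^\top)$. Fix $j\in[m]$, $x\in[-1,1]^m$, and $y\in[-1,1]^p$ with $\|y\|^2\le m$. Define*
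$$f_{2\ell}=(W^\ell x)_j,\qquad f_{2\ell+1}=(W^\ell Ey)_j.$$
*Then $|\mathbb Ef_h^q|\le(qh)!\,\nu^{qh}$ for all integers $h,q\ge1$.*

*Proof.* View the entries of $E$ as weights on the edges of the complete bipartite graph on rows and columns. Then $f_h$ is a sum over walks of length $h$ starting at row $j$. A walk contributes the product of its edge weights, times the entry of $x$ or $y$ at its endpoint. Because $W$ has zero diagonal, *a walk never leaves a column by the edge on which it has just arrived.*

Expand $f_h^q$ as a sum over $q$-tuples of walks, and list the $T=qh$ steps of a tuple in order. Its *pattern* records, for each step, either that it reaches a new vertex or which earlier vertex it reaches, with vertices numbered by first appearance. Before step $t$, at most $t$ vertices have appeared, and one of them is the vertex being left. So step $t$ has at most $t$ options, and there are at most $T!$ patterns. It suffices to show that each pattern contributes at most $\nu^T$ in absolute value.

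Fix a pattern, and consider the graph formed by its $g$ distinct edges. The expected product of the edge weights vanishes unless every edge is used at least twice. In that case its absolute value is at most $\nu^{T-2g}$.

Let $b$ be the number of columns of degree at least two. Let $a$ be the number of all other vertices, excluding $j$. The graph is connected and each edge meets exactly one column, so
$$a+b\le g,\qquad2b\le g.$$

Now sum the absolute endpoint weights over the labels of the vertices. A row other than $j$ contributes a factor of at most $m$. A column of degree at least two contributes at most $p$. No walk can leave a column of degree one, and its edge is used at least twice, so at least two walks end there. Such a column therefore contributes at most $\sum_cy_c^2\le m$. The total is at most
$$m^ap^b=m^{a-b}(mp)^b\le m^{g-2b}(mp)^b\le\nu^{2g}.$$
Multiplying by $\nu^{T-2g}$ completes the proof. ∎

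From now on, $\lesssim$ hides constants that depend only on $K$. We take $C\ge3$ in (1), so that $n\ge3$ and $k<n_i$. Put
$$H=20\lceil\log n\rceil,\qquad\nu=KN^{1/4},\qquad\kappa=36\,\omega H\nu,\qquad\varepsilon_i=\frac{Kk^{3/2}}{\beta\sqrt{n_i}}.$$

**Proposition 4.** *Under (1), the following hold with probability $1-O(n^{-10})$.*

- *(a) For each $i$, the pair $(X_i/\kappa,E_i/\kappa)$ satisfies (5) with $\varepsilon=\varepsilon_i$.*
- *(b) For all vectors $x_i\in\mathbb R^{n_i}$,*
$$|\langle\mathcal E,x_1\otimes x_2\otimes x_3\rangle|\lesssim\omega\sqrt{Nn}\,\|x_1\|_\infty\|x_2\|_\infty\|x_3\|_\infty.$$

*Proof.* *Reduction to bounded noise.* For an entry $\xi$ of $\mathcal E$, let $\mu=\mathbb E[\xi\mathbf 1_{|\xi|\le B}]=-\mathbb E[\xi\mathbf 1_{|\xi|>B}]$. By Cauchy–Schwarz, $|\mu|\le\omega n^{-12}$. Independently of everything else, let $\zeta=-\omega\operatorname{sign}\mu$ with probability $|\mu|/\omega$, and let $\zeta=0$ otherwise.

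The variables $\xi\mathbf 1_{|\xi|\le B}+\zeta$ form a tensor $\mathcal E'$. Its entries are independent and centered, have variance at most $2\omega^2$, and are bounded by $B+\omega$. The event that every $\zeta$ vanishes is independent of $\mathcal E$ and has probability at least $1/2$. So, for every Borel set $\Omega$,
$$\mathbb P(\mathcal E\in\Omega)\le Nn^{-24}+2\,\mathbb P(\mathcal E'\in\Omega).$$
We may therefore replace $\mathcal E$ by $\mathcal E'$. Choose units in which $2\omega=1$. The entries then have variance at most $1$ and absolute value at most $\nu$, and $\kappa=18H\nu$.

*Proof of (a).* Fix a mode and put $m=n_i$ and $p=N/m$. By (1), $m\le\nu^2$, $mp\le\nu^4$ and $m\le K^2p$.

Apply matrix Bernstein to $EV=\sum_{j,c}E_{jc}\,e_je_c^\top V$, with $L=\nu$ and $v=m\le\nu^2$. This gives $\|EV\|\le\kappa/2$, except with probability at most $2ne^{-H}$.

For $1\le h\le H$, choose an even $q$ with $H\le qh\le3H$. Lemma 3 and Markov's inequality give
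$$\mathbb P\big(|f_h|>(\kappa/2)^h\big)\le\Big(\frac{qh\,\nu}{9H\nu}\Big)^{qh}\le3^{-H}\le n^{-20}. \tag{13}$$

The columns of $U_*$ are unit vectors that are constant on clusters of size at least $\beta m/k$. The columns of $V$ are unit vectors that are constant on blocks of size at least $\beta^2p/k^2$. So all entries of $U_*$ and $V$ are bounded in absolute value by
$$\alpha=\frac{Kk}{\beta\sqrt m}\ge\frac1{\sqrt m}.$$
In (13) we may thus take $x$ to be $e_j$ or a column of $U_*/\alpha$, and $y$ to be a column of $V/\alpha$. A union bound over these choices, over $j$ and over $h\le H$ costs at most $2Hn^{-18}$.

On the resulting event, replace $E$ by $E/\kappa$. Then $\|F\|\le\frac12$, and $|f_h|\le2^{-h}$ for all these choices. The number $\ell_0=H/2$ is even and satisfies $2^{\ell_0}\ge n$. The choice $x=e_j$ gives
$$\|W\|^{\ell_0}\le\operatorname{tr}W^{\ell_0}\le m4^{-\ell_0}\le2^{-\ell_0},$$
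so $\|W\|\le\frac12$.

For $\ell<\ell_0$, the entries of $W^\ell U_*$ and $W^\ell F$ are bounded by $\alpha$, so their rows have norm at most $\sqrt k\,\alpha=\varepsilon_i$. For $\ell\ge\ell_0$, their rows have norm at most $\|W\|^\ell\le1/n\le\varepsilon_i$. This proves (5).

*Proof of (b).* By multilinearity, it suffices to consider vectors with entries $\pm1$. There are at most $8^n$ such triples. For each triple, apply Bernstein's inequality with $d_1=d_2=1$, $v=N$, $L=\nu$ and $t=15K^{3/2}\sqrt{Nn}$. By (1), $\nu t\le15K^3N$, so the failure probability is at most $2e^{-13n}$. The union bound is at most $2e^{-10n}$. ∎

## 4. Exact recovery

**Lemma 5.** *Let $\theta_1,\dots,\theta_r$ be at pairwise distance at least $\delta>0$. Let $z:[m]\to[r]$ take each value at least $w>0$ times. Suppose that the points $x_1,\dots,x_m$ satisfy*
$$200M\sum_j\|x_j-\theta_{z(j)}\|^2\le w\delta^2,\qquad\|x_j-x_{j'}\|\le\delta/10\ \text{ whenever }z(j)=z(j').$$
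*Then $M$-approximate $r$-means recovers $z$ up to a permutation.*

*Proof.* Let $\hat z$ and $c_1,\dots,c_r$ be the returned labels and centers. Comparing their cost with that of $(z,\theta)$ gives
$$\sum_j\big(\|x_j-\theta_{z(j)}\|^2+\|x_j-c_{\hat z(j)}\|^2\big)\le w\delta^2/100.$$
So each true cluster $a$ contains a point within $\delta/10$ of both $\theta_a$ and some center $c_{\phi(a)}$. Thus $\|c_{\phi(a)}-\theta_a\|\le\delta/5$, which forces $\phi$ to be a permutation.

Every point of cluster $a$ is within $\delta/5$ of both $\theta_a$ and $c_{\phi(a)}$. It is therefore at distance at least $3\delta/5$ from every other center, and so receives the label $\phi(a)$. ∎

**Proof of Theorem A.** Work on the event of Proposition 4. Put
$$\eta=\sqrt{k\bar\tau}+k^6\beta^{-3}\omega\sqrt n,\qquad w_i=\frac{\beta n_i}k,\qquad\delta_i=\frac\beta k\,\Delta\sqrt{N/n_i}.$$
Clusters in mode $i$ have at least $w_i$ members. Each column of $S_i$ corresponds to at least $(\beta/k)^2N/n_i$ columns of $X_i$, so rows of $X_i$ from different clusters are at least $\delta_i$ apart. Condition (3) gives
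$$\delta_i\ge(C/K)\,\varepsilon_i\eta,\qquad w_i\delta_i^2\ge C^2M\eta^2. \tag{14}$$

*Stage 1.* Suppose that $k_i\ge2$, and take $C$ large. By (1) and (2), $\varepsilon_i\le10^{-4}$ and $\tau_i/\kappa^2\ge10^4$. Test $X_i$ against the difference of the indicators of $\lceil w_i\rceil$ rows from each of two clusters. Together with (14), this gives
$$\|X_i\|\ge\delta_i\sqrt{w_i/2}>2\sqrt{\tau_i}.$$

Dividing the data by $\kappa$ and the threshold by $\kappa^2$ changes neither $U_i$ nor the statements (4) and (10). So Proposition 2 applies, and (10) holds for $U_i$, $P_i=U_iU_i^\top$, $X_i$, $\varepsilon_i$ and $\tau_i$. If $k_i=1$, then $P_iX_i=X_i$ and (10) is trivial.

*The total error.* Let
$$\hat{\mathcal X}=\mathcal Y\times_1P_1\times_2P_2\times_3P_3,\qquad\mathcal Z=\mathcal E\times_1U_1^\top\times_2U_2^\top\times_3U_3^\top,$$
where $\times_i$ applies a matrix along mode $i$. The tensor $\mathcal Z$ has at most $k^3$ entries. By Proposition 4(b) and (10),
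$$\|\mathcal Z\|_F\lesssim k^{3/2}\,\omega\sqrt{Nn}\;\varepsilon_1\varepsilon_2\varepsilon_3\lesssim\eta.$$
Applying the three projections one at a time, and using $\operatorname{rank}X_i\le k$, we get
$$\|\hat{\mathcal X}-\mathcal X\|_F\le\sum_{i=1}^3\|X_i-P_iX_i\|_F+\|\mathcal Z\|_F\lesssim\eta. \tag{15}$$

*The spread within a cluster.* The mode-$i$ unfolding of $\hat{\mathcal X}$ is
$$\hat X_i=P_iX_i(P_{i+2}\otimes P_{i+1})+U_iZ_i(U_{i+2}\otimes U_{i+1})^\top,$$
where $Z_i$ is the mode-$i$ unfolding of $\mathcal Z$. By (10), two rows of $\hat X_i$ from the same cluster are within distance
$$400\varepsilon_i\sqrt{\tau_i}+800\varepsilon_i\|\mathcal Z\|_F\lesssim\varepsilon_i\eta. \tag{16}$$

*Stage 2.* There is nothing to recover if $k_i=1$. Otherwise, for $C$ large, (14)–(16) show that the rows of $\hat X_i$ satisfy the hypotheses of Lemma 5. Here the $\theta_a$ are the distinct rows of $X_i$, with $\delta=\delta_i$ and $w=w_i$.

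The rows of $\hat X_i$ are the images of the points clustered in Stage 2 under the linear isometric embedding $U_{i+2}\otimes U_{i+1}$. This embedding preserves the optimal $k$-means cost, because projecting centers onto its range cannot increase the cost. So the output of Stage 2 is an $M$-approximate solution for the rows of $\hat X_i$. By Lemma 5, it equals $z_i$ up to a permutation. ∎
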